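\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb R}
\newcommand{\bbH}{\mathbb H}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\vth}{\vartheta}
\newcommand{\eps}{\varepsilon}
\newcommand{\lc}{\lesssim}
\newcommand{\gc}{\gtrsim}
\newcommand{\inn}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Spherical means on tilted hyperplanes]
{Spherical means on tilted hyperplanes\\ in the Heisenberg group:\\
A short proof of the maximal theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B25, 22E25, 43A80}

\begin{abstract}
Take a positively curved convex surface in a nonvertical hyperplane of
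$\bbH^n$, $n\ge2$, and average over its automorphic dilates. Anderson,
Cladek, Pramanik and Seeger showed by decoupling that the resulting
maximal operator is bounded on $L^p$ for $p>\frac{2n}{2n-1}$. We prove
their theorem by interpolating between $L^1$ and $L^2$. The main $L^2$
bound comes from Plancherel's theorem, the Cauchy--Schwarz inequality and
two changes of variables.
\end{abstract}

\maketitle

\section{Introduction}

Put $d=2n$ and fix an invertible skew symmetric $d\times d$ matrix $J$.
The Heisenberg group $\bbH^n$ is $\bbR^d\times\bbR$ with the product
\[
(x,u)\cdot(y,v)=(x+y,\,u+v+x^\intercal Jy),
\]
and the dilations $(x,u)\mapsto(tx,t^2u)$ are automorphisms. A hyperplane
through the origin which is transversal to the center is the graph of a
linear functional $\la$ on $\bbR^d$. We describe surfaces in it by their
projections to $\bbR^d$. Thus let $\Sigma\subset\bbR^d$ be the boundary
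of a convex open set containing the origin, and assume that $\Sigma$ is
smooth with nowhere vanishing Gaussian curvature. Write $d\om$ for its
surface measure, let $\chi\in C_c^\infty(\Sigma)$, and for Schwartz
functions $f$ define
\[
\inn{\mu_t}{f}=\int_\Sigma f(t\om,t^2\la(\om))\chi(\om)\,d\om,
\qquad
\cM f=\sup_{t>0}|f*\mu_t|.
\]

Nevo and Thangavelu \cite{NevoTh} introduced this operator for the sphere
and $\la=0$. In that case the sharp range $p>\frac d{d-1}$, $d\ge4$, is
due to M\"uller and Seeger \cite{MuSe} and to Narayanan and Thangavelu
\cite{NaTh}. It was conjectured in \cite{MuSe} that tilting the
hyperplane does not change the range. Anderson, Cladek, Pramanik and
Seeger \cite{ACPS} confirmed this.

\begin{thm}\label{mainthm}
Let $n\ge2$ and let $\la$, $\Sigma$, $\chi$ be as above. For every
$p>\frac{2n}{2n-1}$ the operator $\cM$ has a bounded extension to
$L^p(\bbH^n)$.
\end{thm}

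The proof in \cite{ACPS} rests on the cone decoupling inequalities of
Wolff \cite{Wolff} and Bourgain and Demeter \cite{BD}. These are
iterated, with a nonlinear change of variables at each step, and then
combined with $L^2$ bounds for Fourier integral operators with folds
\cite{GS,MuSe}. We know of no other proof which covers all $\la$. Roos,
Seeger and Srivastava \cite{RSS} found an easier one for the sphere when
$|\la|<\|J^{-1}\|^{-1}$. It uses the fact that integration in $t$ removes
the loss in $L^2$ caused by the folds, an idea which is also present in
\cite{NaTh} and in the work of Kim \cite{Kim}. For unrestricted $\la$,
the $L^2$ method of Ryu \cite{Ryu}, which is designed for more general
groups, gives the range $p>\frac{d-1}{d-2}$.

Here we give a short proof of Theorem \ref{mainthm} in full. We observe
that integration in $t$ works for every $\la$, except near an explicit
subset of $\Sigma$ of positive codimension. We decompose dyadically
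around that set and pay for the loss in $L^2$ with a gain in $L^1$, a
kind of trade which goes back at least to Sogge and Stein \cite{SS}. This
leaves so much room that a crude $L^2$ bound suffices, and we obtain it
by expanding in wave packets and taking absolute values. No decoupling
inequality is used, and no boundedness theorem for Fourier integral or
oscillatory integral operators. We quote only the Cotlar--Stein lemma and
the theorems of Hardy--Littlewood, Calder\'on--Zygmund and Marcinkiewicz.

\medskip

{\it Remark.} The paper \cite{ACPS} also contains $L^q$-Sobolev estimates
for a single average $f*\mu_1$. Our argument bypasses these and does not
reprove them.

\medskip

{\it This paper.} In \S\ref{mainsect} we decompose the measure, state the
bounds for the pieces and deduce the theorem. The geometry behind the
$L^2$ bound is explained in \S\ref{ideasect}. In \S\ref{packetsect} we
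remove the oscillation, and in \S\ref{proofsect} we estimate the
resulting positive integrals. The passage from $1\le t\le2$ to all $t>0$
is made in \S\ref{globalsect}. An elementary bound for oscillatory
integrals is proved in the appendix.

\section{Main estimates}\label{mainsect}

We may treat $\Sigma$ as compact; if it is unbounded, let the points
$\om,\om'$ below range only over a fixed compact neighborhood of the
support of $\chi$. Let $\rho$ be the function which is homogeneous of
degree one and equals $1$ on $\Sigma$, and let $N=\nabla\rho$. For
$\om\in\Sigma$ we have $\inn{N(\om)}{\om}=1$ and $\rho''(\om)\om=0$. By
convexity and curvature, $\rho''(\om)$ is positive definite on the
tangent space $N(\om)^\perp$, and
\begin{equation}\label{convex}
\inn{N(\om)}{\om-\om'}\gc|\om-\om'|^2,\qquad \om,\om'\in\Sigma .
\end{equation}
In the polar coordinates $z=s\om$ we have
$dz=s^{d-1}|N(\om)|^{-1}ds\,d\om$.

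Define $a\in\bbR^d$ by $\la(z)=\inn{Ja}{z}$, and put
$\vth(z)=1-\inn{N(z)}{a}$. This function is homogeneous of degree zero,
and
\begin{equation}\label{theta}
\vth(\om)=\inn{N(\om)}{\om-a},\qquad\om\in\Sigma .
\end{equation}
It vanishes where the tangent plane to $\Sigma$ passes through $a$. These
points form the exceptional set mentioned in the introduction.

For integers $0\le l\le k$ we always write
\[
R=4^k,\qquad r=2^{-k}=R^{-1/2},\qquad \delta=2^{-l}.
\]
Implicit constants may depend on $J,\la,\Sigma,\chi,p$, but not on $k$ or
$l$. A \emph{kernel of type $(k,l)$} is a function
\begin{equation}\label{kernel}
K(z,v)=b(z)\,R^2\psi\big(R(\rho(z)-1),\,R(v-\la(z))\big).
\end{equation}
Here $\psi$ is a Schwartz function on $\bbR^2$, independent of $k$ and
$l$, with $\widehat\psi$ supported in
$\{\frac14\le|(\sigma,\tau)|\le2\}$. The amplitude satisfies
$|\partial^\alpha b|\lc_\alpha r^{-|\alpha|}$ for all $\alpha$, and
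\begin{equation}\label{support}
\tfrac12\le\rho\le2,\qquad \tfrac\delta2-r\le|\vth|\lc\delta
\qquad\text{on the support of $b$.}
\end{equation}
We set $K_t(z,v)=t^{-d-2}K(z/t,v/t^2)$, so that
\[
f*K_t(x,u)=\int f(y,v)K_t(x-y,\,u-v+x^\intercal Jy)\,dy\,dv .
\]

To split $\mu_1$ into such kernels, let
$\chi_1(s\om)=\chi_0(s)\chi(\om)|N(\om)|$, where
$\chi_0\in C_c^\infty((\frac12,2))$ and $\chi_0(1)=1$. Let
$\zeta\in C_c^\infty((-2,2))$ equal $1$ on $[-1,1]$, and define
$\psi_0,\psi_1$ on $\bbR^2$ by $\widehat{\psi_0}=\zeta(|\cdot|)$ and
$\widehat{\psi_1}=\zeta(|\cdot|)-\zeta(4|\cdot|)$. With
$(b,\psi)=(\chi_1,\psi_0)$, the right side of \eqref{kernel} tends to
$\mu_1$ as $k\to\infty$, when tested against bounded continuous
functions. The difference of the $k$th and $(k-1)$st terms is
\eqref{kernel} with $(b,\psi)=(\chi_1,\psi_1)$. We multiply this
difference by
\[
1=\big[1-\zeta(2\vth)\big]
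+\sum_{l=1}^{k-1}\big[\zeta(2^l\vth)-\zeta(2^{l+1}\vth)\big]
+\zeta(2^k\vth)
\]
and obtain kernels $K^{k,l}$ of type $(k,l)$, $0\le l\le k$. Hence, for
any fixed $k_0\ge1$,
\begin{equation}\label{split}
\cM f\le\sup_{t>0}|f*K^0_t|
+\sum_{k>k_0}\sum_{l=0}^k\,\sup_{t>0}|f*K^{k,l}_t|,
\end{equation}
with a Schwartz function $K^0$. The first term is controlled by the
Hardy--Littlewood maximal function of $\bbH^n$. From now on $k$ is
therefore assumed to be large.

\begin{proposition}\label{mainprop}
Let $K$ be of type $(k,l)$. Then
\begin{align}
\big\|\sup_{1\le t\le2}|K_t|\,\big\|_1&\lc R\delta,\label{L1}\\
\int_1^2\|f*K_t\|_2^2\,dt&\lc k\,R^{1-d}\delta^{-2}\|f\|_2^2.\label{L2}
\end{align}
\end{proposition}

Standard arguments, given in \S\ref{globalsect}, turn this into a maximal
inequality.

\begin{corollary}\label{maxcor}
Let $K$ be of type $(k,l)$, $1<p\le2$ and $p'=\frac p{p-1}$. Then
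\[
\big\|\sup_{t>0}|f*K_t|\,\big\|_p\lc k\,(R\delta)^{1-d/p'}\|f\|_p .
\]
\end{corollary}

Theorem \ref{mainthm} follows. Indeed $R\delta\ge2^k$, and $1-d/p'<0$ for
$p>\frac d{d-1}$. So the series in \eqref{split} has $L^p$ norm
$O(\|f\|_p)$ when $\frac d{d-1}<p\le2$. For $2<p<\infty$ we first
interpolate the case $p=2$ of the corollary with the $L^\infty$ bound
given by $\|K\|_1\lc1$, and then sum. The case $p=\infty$ is trivial.

\section{Background and idea of the proof}\label{ideasect}

Let $f^\tau(x)=\int f(x,u)e^{-iR\tau u}du$. Fourier inversion for $\psi$
gives $(f*K_t)^\tau=T_t(f^\tau)$, where
\begin{align*}
T_tg(x)&=R\iint e^{iR\Phi(x,y,\sigma)}B(x-y,\sigma)\,g(y)\,d\sigma\,dy,\\
\Phi(x,y,\sigma)&=\sigma\big(\rho(x-y)-t\big)
+\tau\big(x^\intercal Jy-t\la(x-y)\big),\\
B(z,\sigma)&=(2\pi)^{-1}t^{1-d}\,b(z/t)\,\widehat\psi(t\sigma,t^2\tau).
\end{align*}
For $1\le t\le2$ we have $\frac1{16}\le|(\sigma,\tau)|\le2$ on the
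support of $B$. By Plancherel's theorem, \eqref{L2} will follow from
\begin{equation}\label{goal}
\int_1^2\|T_tg\|_2^2\,dt\lc k\,r^{2d-2}\delta^{-2}\|g\|_2^2,
\qquad g\in L^2(\bbR^d).
\end{equation}
We fix $\tau\in[-2,2]$. All estimates below are uniform in $\tau$ and in
$t\in[1,2]$.

Define
\begin{equation}\label{freq}
\begin{aligned}
\eta_t(\om,\sigma)&=\sigma N(\om)+\tau tJ(\om-a),\\
\xi_t(\om,\sigma)&=\sigma N(\om)-\tau tJ(\om+a).
\end{aligned}
\end{equation}
If $x-y=s\om$ with $s>0$ and $\om\in\Sigma$, then
\begin{equation}\label{gradient}
\begin{aligned}
\Phi_\sigma&=s-t,\\
\Phi_x&=\tau Jx+\xi_t(\om,\sigma)-\tau(s-t)J\om,\\
-\Phi_y&=\tau Jy+\eta_t(\om,\sigma)+\tau(s-t)J\om .
\end{aligned}
\end{equation}

These formulas suggest the proof. If frequencies at a point $x$ are
measured from $\tau Jx$, then $T_t$ sends the frequency
$\eta_t(\om,\sigma)$ to $\xi_t(\om,\sigma)$. Both maps in \eqref{freq}
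are at most two-to-one for $\sigma\neq0$, with Jacobian of size
$|\sigma|$. So the only difficulty is the fold at $\sigma=0$, which
involves input frequencies near the surface $\tau tJ(\Sigma-a)$. As $t$
varies, this surface moves with normal speed comparable to $|\vth|$.
Where $\vth$ is not small, a given frequency is thus close to the fold
only for a short time. We will use $(\om,\sigma)$ as coordinates on the
input frequencies when $|\sigma|\gc\delta$, and $(\om,t)$ when
$|\sigma|\ll\delta$.

\section{The wave packet step}\label{packetsect}

We now dominate $T_t$ by a positive operator. With a suitable constant
$C_0$, let
\begin{align*}
\Sigma_*&=\{\om\in\Sigma:\ |\vth(\om)|\ge\tfrac\delta2-C_0r\},\\
I&=\{\sigma\in\bbR:\ |\sigma|\ge r,\ \
\tfrac1{32}\le|(\sigma,\tau)|\le3\}.
\end{align*}

\begin{proposition}\label{packetprop}
To each Schwartz function $g$ on $\bbR^d$ one can assign a function
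$g^*\ge0$ on $\bbR^d$, independent of $t$, in such a way that
$\|g^*\|_2\lc\|g\|_2$ and, for all $g$, $h$ and $1\le t\le2$,
\[
|\inn{T_tg}{h}|\lc r^{d-1}\int_{\Sigma_*}\int_I
g^*(\eta_t(\om,\sigma))\,h^*(\xi_t(\om,\sigma))\,d\sigma\,d\om .
\]
\end{proposition}

The proof uses the wave packet transform of C\'ordoba and Fefferman
\cite{CF}. The bound \eqref{matrix} below is an instance of the familiar
concentration of wave packet coefficients near the canonical relation,
as in \cite{CNR}.

\begin{proof}
Take a real $\phi\in C_c^\infty(\bbR^d)$ supported in the unit ball, with
$\|\phi\|_2^2=(2\pi)^{-d}$, and set
\[
\phi_{x,\xi}(x')=r^{-3d/2}\phi\big(\tfrac{x'-x}r\big)
e^{iR\inn{x'}{\xi+\tau Jx}},
\qquad Vg(x,\xi)=\inn g{\phi_{x,\xi}}.
\]
Plancherel's theorem in $\xi$, followed by integration in $x$, shows that
$V$ is an isometry from $L^2(\bbR^d)$ into $L^2(\bbR^{2d})$. Thus $V^*V$
is the identity, and
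\begin{equation}\label{expand}
\inn{T_tg}h=\int Vg(y,\eta)\,\overline{Vh(x,\xi)}\,
\inn{T_t\phi_{y,\eta}}{\phi_{x,\xi}}\,dx\,dy\,d\xi\,d\eta .
\end{equation}
For $m\in\{1,d\}$ let $W_m=r^{-m}(1+|\cdot|/r)^{-d-1}$ on $\bbR^m$, so
that $\|W_m\|_1\lc1$. We define
\[
g^*(\eta')=\int W_d(\eta-\eta')\,\|Vg(\cdot,\eta)\|_{L^2(\bbR^d)}\,d\eta .
\]
Young's inequality gives $\|g^*\|_2\lc\|g\|_2$.

We claim that $\inn{T_t\phi_{y,\eta}}{\phi_{x,\xi}}$ vanishes unless
$x-y=s\om$ with $\frac14\le s\le5$ and $\om\in\Sigma_*$, and that in this
case
\begin{multline}\label{matrix}
|\inn{T_t\phi_{y,\eta}}{\phi_{x,\xi}}|\\
\lc r^{d-1}W_1(s-t)\int_I
W_d(\eta-\eta_t(\om,\sigma))\,W_d(\xi-\xi_t(\om,\sigma))\,d\sigma .
\end{multline}
Granting this, substitute $x=y+s\om$ in \eqref{expand} and take absolute
values. The right side of \eqref{matrix} does not depend on $y$, and
\[
\int|Vg(y,\eta)|\,|Vh(y+s\om,\xi)|\,dy
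\le\|Vg(\cdot,\eta)\|_2\,\|Vh(\cdot,\xi)\|_2 .
\]
Integration in $\eta$, $\xi$ and $s$ then gives the proposition.

To prove the claim we also localize the phase variable to scale $r$. Let
$\phi_1\in C_c^\infty((-1,1))$ have integral $1$. Writing
$X'=(x',y',\sigma')$, we have
\begin{equation}\label{localized}
\inn{T_t\phi_{y,\eta}}{\phi_{x,\xi}}
=R\,r^{-3d-1}\int\Big(\int e^{iR\Psi(X')}A_\sigma(X')\,dX'\Big)d\sigma,
\end{equation}
where
\begin{align*}
\Psi(X')&=\Phi(X')+\inn{y'}{\eta+\tau Jy}-\inn{x'}{\xi+\tau Jx},\\
A_\sigma(X')&=B(x'-y',\sigma')\,\phi\big(\tfrac{x'-x}r\big)
\phi\big(\tfrac{y'-y}r\big)\phi_1\big(\tfrac{\sigma'-\sigma}r\big).
\end{align*}
Suppose that $A_\sigma$ is not identically zero. Then
$\frac1{16}-r\le|(\sigma,\tau)|\le2+r$, and $(x-y)/t$ lies within $2r$ of
the support of $b$. Since $r$ is small, \eqref{support} yields the
asserted restrictions on $s$ and $\om$.

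The function $A_\sigma$ is supported in the ball of radius $2r$ about
$X=(x,y,\sigma)$, and $|\partial^\alpha A_\sigma|\lc r^{-|\alpha|}$. On
this ball $\rho(x'-y')\approx1$ and $|\sigma'|\le3$, so the derivatives
of $\Psi$ of each order $\ge2$ are bounded there, uniformly in
$x,y,\xi,\eta$. By \eqref{gradient},
\[
|\nabla\Psi(X)|\approx
|s-t|+|\eta-\eta_t(\om,\sigma)|+|\xi-\xi_t(\om,\sigma)| .
\]
As $R=r^{-2}$, Lemma \ref{nonstat} with $M=3(d+1)$ bounds the inner
integral in \eqref{localized} by a constant times
\[
r^{2d+1}\cdot r^{2d+1}\,W_1(s-t)\,
W_d(\eta-\eta_t(\om,\sigma))\,W_d(\xi-\xi_t(\om,\sigma)).
\]
Now $R\,r^{-3d-1}r^{4d+2}=r^{d-1}$, so the values $|\sigma|\ge r$
contribute as stated in \eqref{matrix}. If $|\sigma|<r$ we replace
$\sigma$ by $\sigma+2r$. This point lies in $I$, and the last displayed
expression changes only by a bounded factor. The claim follows.
\end{proof}

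\section{Proof of Proposition \ref{mainprop}}\label{proofsect}

\subsection{\it Two changes of variables}

\begin{lemma}\label{change}
Let $F\ge0$ be a Borel function on $\bbR^d$.

(i) Uniformly in $\kappa\in\bbR$,
\[
\int_\Sigma\int_\bbR F(\sigma N(\om)+\kappa J\om)\,
|\sigma|\,(\sigma^2+\kappa^2)^{n-1}\,d\sigma\,d\om\lc\int F .
\]

(ii) There is $c_0>0$ such that for $0<\delta\le1$ and
$|\eps|\le c_0\delta$,
\[
\int_1^2\int_{\{\om\in\Sigma:\,|\vth(\om)|\ge\delta/4\}}
F\big(t(\om-a)+\eps J^{-1}N(\om)\big)\,d\om\,dt\lc\delta^{-1}\int F .
\]
\end{lemma}

\begin{proof}
In each case we split the domain into two sets on which the map is
injective, and bound the Jacobian from below.

(i) Suppose that $(\om,\sigma)$ and $(\om',\sigma')$ have the same image
and that $\sigma\sigma'>0$. Take the inner product with $\om-\om'$. By
skew symmetry the term with $J$ drops out, leaving
\[
\sigma\inn{N(\om)}{\om-\om'}+\sigma'\inn{N(\om')}{\om'-\om}=0 .
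\]
By \eqref{convex} we get $\om=\om'$, and then $\sigma=\sigma'$.

Let $H_\om$ and $J_\om$ be the compressions of $\rho''(\om)$ and $J$ to
the $(2n-1)$-dimensional space $N(\om)^\perp$. The $\sigma$-derivative of
our map is $N(\om)$, so the Jacobian equals
$|N(\om)|\,|\det(\sigma H_\om+\kappa J_\om)|$. The kernel of $J_\om$ is
the line spanned by $J^{-1}N(\om)$. Hence the skew symmetric map
$H_\om^{-1/2}J_\om H_\om^{-1/2}$ has eigenvalues
$0,\pm i\beta_1,\dots,\pm i\beta_{n-1}$ with $\beta_j>0$, and
$\beta_j\gc1$ by compactness. Therefore
\[
|\det(\sigma H_\om+\kappa J_\om)|
=(\det H_\om)\,|\sigma|\prod_{j=1}^{n-1}(\sigma^2+\beta_j^2\kappa^2)
\gc|\sigma|\,(\sigma^2+\kappa^2)^{n-1}.
\]

(ii) By \eqref{theta}, the Jacobian with respect to $(\om,t)$ is
$t^{d-1}|\vth(\om)|/|N(\om)|+O(|\eps|)$. This is $\gc\delta$ if $c_0$ is
small.

Consider two points $(\om,t)$, $(\om',t')$ of the domain at which $\vth$
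has the same sign. We may label them so that $(t-t')\vth(\om)\ge0$. Let
\[
\Delta=t(\om-a)-t'(\om'-a)=(t-t')(\om-a)+t'(\om-\om').
\]
By \eqref{convex} and \eqref{theta},
$\inn{N(\om)}\Delta\ge(t-t')\vth(\om)\ge\frac\delta4|t-t'|$. Thus
$|t-t'|\lc|\Delta|/\delta$, and the formula for $\Delta$ then gives
$|\om-\om'|\lc|\Delta|/\delta$. If the two points have the same image,
then
\[
|\Delta|\lc|\eps|\,|\om-\om'|\lc c_0|\Delta| .
\]
For small $c_0$ this forces $\Delta=0$, and so $t=t'$ and $\om=\om'$.
\end{proof}

\subsection{\it The $L^2$ estimate}

For $\sigma\in I$ we have $\sigma^2+\tau^2t^2\gc1$. We apply Lemma
\ref{change}(i) with $\kappa=\pm\tau t$ to a translate of $F$, and get
for each $t$
\begin{equation}\label{fixedtime}
\int_\Sigma\int_I
\big[F(\eta_t(\om,\sigma))+F(\xi_t(\om,\sigma))\big]\,
|\sigma|\,d\sigma\,d\om\lc\int F .
\end{equation}
In Proposition \ref{packetprop} write
$g^*h^*=|\sigma|^{-1/2}g^*\cdot|\sigma|^{1/2}h^*$ and use the
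Cauchy--Schwarz inequality. By \eqref{fixedtime} the factor containing
$h^*$ is $O(\|h\|_2)$. Taking the supremum over $\|h\|_2=1$, squaring and
integrating in $t$, we find
\begin{equation}\label{positive}
\int_1^2\|T_tg\|_2^2\,dt\lc r^{2d-2}\int_I\int_1^2\int_{\Sigma_*}
g^*(\eta_t(\om,\sigma))^2\,d\om\,dt\,\frac{d\sigma}{|\sigma|} .
\end{equation}
We split the triple integral at $|\sigma|=c\delta$, with a small constant
$c>0$.

If $|\sigma|\ge c\delta$ then $|\sigma|^{-1}\lc\delta^{-2}|\sigma|$. By
\eqref{fixedtime} this part is $O(\delta^{-2}\|g\|_2^2)$.

In the remaining part $r\le|\sigma|<c\delta$. For small $c$ this implies
that $|\vth|\ge\delta/4$ on $\Sigma_*$, that $|\tau|\ge\frac1{64}$, and
that $\eps=\sigma/\tau$ satisfies $|\eps|\le c_0\delta$. Moreover
\[
\eta_t(\om,\sigma)=\tau J\big(t(\om-a)+\eps J^{-1}N(\om)\big).
\]
For each such $\sigma$, Lemma \ref{change}(ii) with
$F=g^*(\tau J\,\cdot)^2$ shows that the integral in $(\om,t)$ is
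$O(\delta^{-1}\|g\|_2^2)$. Since $\int_I|\sigma|^{-1}d\sigma\lc k$, this
part is $O(k\delta^{-1}\|g\|_2^2)$. We have proved \eqref{goal}, and with
it \eqref{L2}.

\subsection{\it The $L^1$ estimate}

We first check that for $\eps>0$
\begin{equation}\label{sublevel}
\int_{\{\om\in\Sigma:\,|\vth(\om)|\le\eps\}}d\om\lc\eps .
\end{equation}
If $a\in\Sigma$, then $\vth(\om)\gc|\om-a|^2$ by \eqref{convex}. So the
measure is $O(\min\{1,\eps^{(d-1)/2}\})$, which suffices as $d\ge4$. If
$a\notin\Sigma$ and $\vth(\om)=0$, then $e=\om-a$ is a nonzero tangent
vector at $\om$. Since $\rho''(\om)\om=0$, the derivative of $\vth$ along
it is
\[
-\inn{\rho''(\om)e}{a}=\inn{\rho''(\om)e}{e}>0 .
\]
Thus $0$ is a regular value of $\vth|_\Sigma$, and \eqref{sublevel}
follows by compactness.

Let $1\le t\le2$. Then $K_t(z,v)=0$ unless $\frac12\le\rho(z)\le4$ and
$|\vth(z)|\lc\delta$. By \eqref{sublevel} these $z$ form a set of measure
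$O(\delta)$, and on it
\begin{align*}
|K_t(z,v)|&\lc R^2\big(1+R|\rho(z)-t|+R|v-t\la(z)|\big)^{-2}\\
&\lc R^2\big(1+R|v-\rho(z)\la(z)|\big)^{-2}.
\end{align*}
The last bound is independent of $t$. Integrating it in $v$ and then in
$z$ gives \eqref{L1}. \qed

\section{Estimates for the global maximal operator}\label{globalsect}

We deduce Corollary \ref{maxcor} from Proposition \ref{mainprop},
following the scheme of \cite{MuSe} (see also \cite{RyuSe}). By the
Marcinkiewicz interpolation theorem it is enough to show that
\begin{align}
\big\|\sup_{t>0}|f*K_t|\,\big\|_2
&\lc k\,(R\delta)^{1-d/2}\|f\|_2,\label{maxL2}\\
\big\|\sup_{t>0}|f*K_t|\,\big\|_{L^{1,\infty}}
&\lc k\,R\delta\,\|f\|_1.\label{maxL1}
\end{align}
Points of $\bbH^n$ are now denoted by $P,Q$, and
$\|(z,v)\|=|z|+|v|^{1/2}$.

\subsection{\it Properties of the kernels}

We have $t\partial_tK_t=(DK)_t$, where
$D=-(d+2)-z\cdot\nabla_z-2v\partial_v$. The function $-R^{-1}DK$ is a sum
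of four kernels of type $(k,l)$. With $\psi=\psi(s_1,s_2)$, they are
obtained by replacing $(b,\psi)$ in \eqref{kernel} by
\begin{gather*}
(\rho b,\,\partial_1\psi),\qquad(\la b,\,\partial_2\psi),\qquad
(R^{-1}z\cdot\nabla b,\,\psi),\\
(R^{-1}b,\,(d+2)\psi+2s_2\partial_2\psi).
\end{gather*}

Next let $\gamma=\int K$ and $\psi^\flat(s)=\int\psi(s,s_2)\,ds_2$, so
that
\[
\gamma=\int_\Sigma\int_0^\infty
b(s\om)s^{d-1}\,R\psi^\flat(R(s-1))\,ds\,\frac{d\om}{|N(\om)|}.
\]
All moments of $\psi^\flat$ vanish, because $\widehat\psi=0$ near the
origin. Taylor expansion of $b(s\om)s^{d-1}$ at $s=1$ gives
$|\gamma|\lc(Rr)^{-2d}=R^{-d}$. Fix $\varphi\in C_c^\infty(\bbH^n)$ with
integral $1$ and put $K^\circ=K-\gamma\varphi$. Then both $K^\circ$ and
$R^{-1}DK^\circ$ have integral zero, and both satisfy \eqref{L2}.

Finally, each of the functions $L=K$, $K^\circ$, $R^{-1}DK^\circ$ is
supported where $|z|\lc1$, and $|L|+|\nabla L|\lc R^3(1+|v|)^{-2}$.
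Consequently
\begin{align}
\int\sup_{1\le t\le2}|L_t(P)|\,(1+\|P\|)\,dP&\lc R^3,\label{size}\\
\int\sup_{1\le t\le2}|L_t(Q^{-1}P)-L_t(P)|\,dP&\lc R^3\|Q\|.
\label{smooth}
\end{align}
For \eqref{smooth}, use the mean value theorem if $\|Q\|\le1$ and
\eqref{size} otherwise.

\subsection{\it Proof of \eqref{maxL2}}

Let $L$ be $K^\circ$ or $R^{-1}DK^\circ$, and let
$\widetilde L(P)=\overline{L(P^{-1})}$. The operators
\[
S_jf=\int_{2^j}^{2^{j+1}}f*L_t*\widetilde L_t\,\frac{dt}t,
\qquad j\in\bbZ,
\]
are self-adjoint, and
$\inn{S_jf}f=\int_{2^j}^{2^{j+1}}\|f*L_t\|_2^2\,\frac{dt}t$. By
\eqref{L2} and scaling, $\|S_j\|\lc kR^{1-d}\delta^{-2}$. As
$\widetilde L$ has integral zero,
\[
\widetilde L_s*L_t(P)
=\int\widetilde L_s(Q)\big[L_t(Q^{-1}P)-L_t(P)\big]\,dQ,
\]
and \eqref{size}, \eqref{smooth} give
$\|\widetilde L_s*L_t\|_1\lc R^6s/t$. Hence
$\|S_jS_i\|\lc R^{12}2^{-|i-j|}$ for $i\le j$, and by taking adjoints for
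all $i,j$.

The Cotlar--Stein lemma \cite[Ch.~VII]{Stein} says that if self-adjoint
operators satisfy $\|S_jS_i\|^{1/2}\le c_{i-j}$, then their finite sums
have norm at most $\sum_mc_m$. Therefore
\begin{align*}
\int_0^\infty\|f*L_t\|_2^2\,\frac{dt}t
&\lc\sum_{m\in\bbZ}
\min\{kR^{1-d}\delta^{-2},\,R^62^{-|m|/2}\}\,\|f\|_2^2\\
&\lc k^2R^{1-d}\delta^{-2}\|f\|_2^2 .
\end{align*}
We apply the calculus inequality
\[
\sup_{t>0}|F(t)|^2\le
R\int_0^\infty\big(|F(t)|^2+|R^{-1}tF'(t)|^2\big)\frac{dt}t
\]
to $F(t)=f*K^\circ_t(P)$ and integrate in $P$. The term
$\gamma f*\varphi_t$ is handled by the Hardy--Littlewood theorem. This
gives
\[
\big\|\sup_{t>0}|f*K_t|\,\big\|_2\lc k\,R^{1-d/2}\delta^{-1}\|f\|_2 .
\]
Since $d\ge4$ we have $\delta^{-1}\le\delta^{1-d/2}$, and \eqref{maxL2}
follows.

\subsection{\it Proof of \eqref{maxL1}}

Fix $C_1\ge1$ so large that $\|P\|\ge C_1\|Q\|$ implies
$\|Q^{-1}P\|\ge\|Q\|$. We use the Calder\'on--Zygmund theorem on $\bbH^n$
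in its vector-valued form (\cite{CW}, \cite[Ch.~I]{Stein}): if
$f\mapsto\sup_t|f*K_t|$ has norm at most $A$ on $L^2$, and if
\[
\int_{\|P\|\ge C_1\|Q\|}\,\sup_{t>0}|K_t(Q^{-1}P)-K_t(P)|\,dP\le A
\qquad\text{for all }Q\ne0,
\]
then this operator is of weak type $(1,1)$ with constant $O(A)$.

Restrict the supremum in the integral to $2^j\le t\le2^{j+1}$ and
rescale. By \eqref{L1}, \eqref{smooth} and \eqref{size}, respectively,
the result is at most a constant times
\[
\min\big\{R\delta,\ R^32^{-j}\|Q\|,\ R^32^j\|Q\|^{-1}\big\}.
\]
Since $R\delta\ge1$, the sum over $j\in\bbZ$ is $O(kR\delta)$. In view of
\eqref{maxL2} we may take $A\approx kR\delta$. This proves \eqref{maxL1}
and completes the proofs of Corollary \ref{maxcor} and Theorem
\ref{mainthm}. \qed

\appendix
\section{A nonstationary phase lemma}

The following standard fact was used in \S\ref{packetsect}.

\begin{lemma}\label{nonstat}
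Let $0<r\le1$ and let $U\subset\bbR^m$ be the open ball of radius $2r$
about $X$. Let $A\in C_c^\infty(U)$ satisfy
$|\partial^\alpha A|\le C_\alpha r^{-|\alpha|}$ for all $\alpha$. Let
$\Psi\in C^\infty(U)$ be real, with $|\partial^\alpha\Psi|\le C_\alpha$
for $|\alpha|\ge2$. Then for every $M$
\[
\Big|\int e^{i\Psi(X')/r^2}A(X')\,dX'\Big|
\le C\,r^m\big(1+|\nabla\Psi(X)|/r\big)^{-M},
\]
where $C$ depends only on $m$, $M$ and the $C_\alpha$.
\end{lemma}

\begin{proof}
Substitute $X'=X+rZ$ and write
\[
r^{-2}\Psi(X+rZ)=r^{-2}\Psi(X)+r^{-1}\inn{\nabla\Psi(X)}Z+E(Z).
\]
By Taylor's formula each derivative of $E$ is bounded for $|Z|<2$,
uniformly in $r$. Thus $Z\mapsto e^{iE(Z)}A(X+rZ)$ stays in a bounded
subset of the Schwartz space. The modulus of the integral is $r^m$ times
that of the Fourier transform of this function at $-\nabla\Psi(X)/r$.
\end{proof}

\end{document}
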